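\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,right=2.3cm,top=2.65cm,bottom=2.65cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\RNp}{\mathbb{R}^{N}_{+}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\jx}{\langle x'\rangle}
\newcommand{\jy}{\langle y\rangle}

\begin{document}

\title[Non-uniqueness at the threshold]{The nonlinear Schr\"odinger equation in the half-space:\\ non-uniqueness at the threshold in dimensions six and seven}
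\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded positive solutions to
\[
-\Delta v+v=v^p\ \text{ in }\RNp,\qquad v=c\ \text{ on }\partial\RNp,\qquad \lim_{x_N\to\infty}v(x',x_N)=0\ \text{ uniformly in }x'\in\R^{N-1},
\]
where $p>1$ and $c>0$. Fern\'andez and Weth showed that solutions exist exactly when $c\le c_p:=(\frac{p+1}{2})^{1/(p-1)}$, and asked whether the one-dimensional solution is the only one for $c=c_p$. Le recently proved that it is when $N\le5$ and that it is not when $N\ge8$, and left $N=6$ open for every $p$. We prove that uniqueness fails for $N=6$ and all $p>2$ close to $2$. Hence uniqueness at the threshold holds for every $p>1$ if and only if $N\le 5$. For $N=7$ we determine the exact range of Le's sufficient condition for non-uniqueness, and we show that uniqueness also fails for an interval of Sobolev-subcritical exponents outside that range. Finally, for $N\geq2$, $p>1$ and $0<c<c_p$, we obtain a continuum of geometrically distinct solutions.
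\end{abstract}

\maketitle

\section{Introduction}

\noindent Standing waves of the focusing nonlinear Schr\"odinger equation are described by the stationary equation
\begin{equation}\label{whole}
-\Delta v+v=v^p .
\end{equation}
In $\RN$ and for Sobolev-subcritical $p$, there is exactly one positive solution vanishing at infinity, up to translations \cite{BL,GNN,Kw}. Many more positive solutions appear once decay is required in some directions only, see e.g.\ \cite{Da}. This paper deals with a problem of the second kind, namely
\begin{equation}\label{P}
\left\{\begin{aligned}
-\Delta v+v&=v^p&&\text{in }\RNp:=\{x\in\RN:x_N>0\},\\
v&=c&&\text{on }\partial\RNp,\\
v(x',x_N)&\to0&&\text{as }x_N\to\infty,\text{ uniformly in }x'\in\R^{N-1},
\end{aligned}\right.
\end{equation}
with $p>1$ and $c>0$. A \emph{bounded positive solution} is a positive function in $C^2(\RNp)\cap C(\overline{\RNp})\cap L^\infty(\RNp)$ satisfying \eqref{P} pointwise. Two solutions are \emph{geometrically distinct} if no rigid motion of the variable $x'$ takes one to the other.

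The solutions depending only on $x_N$ are translates of the homoclinic solution
\begin{equation}\label{w0}
w_0(t)=c_p\Big[\cosh\Big(\frac{p-1}{2}\,t\Big)\Big]^{-\frac{2}{p-1}},\qquad c_p:=\Big(\frac{p+1}{2}\Big)^{\frac1{p-1}},
\end{equation}
of $-w''+w=w^p$. There are two of them for $c<c_p$, one for $c=c_p$, and none for $c>c_p$. For $N\ge2$, Fern\'andez and Weth \cite[Theorem 1.2]{FW} proved that \eqref{P} has at least three geometrically distinct bounded positive solutions if $c<c_p$, and none if $c>c_p$. They asked whether $w_0(x_N)$ is the only one when $c=c_p$. Sourdis answered this affirmatively for $N=2,3$ in \cite{So1}, and for $N\le5$, $p<3$ and $N=4$, $p=3$ in \cite{So2}. The most complete result so far is due to Le \cite[Theorems 3, 5 and 6]{Le}. For $c=c_p$ it states that
\begin{itemize}
\item uniqueness holds if $2\le N\le5$, for every $p>1$;
\item uniqueness fails if $N\ge8$, for every $p>1$;
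\item uniqueness fails if $N=7$ and a certain coefficient $\kappa(p)$ is positive, which is the case for $p\ge2$.
\end{itemize}
Dimension six is posed as \cite[Open problem 4]{Le}. The same paper leaves open where $\kappa$ changes sign, and what happens for $N=7$ when $\kappa(p)\le0$.

\medbreak
Our main result is the following.

\begin{thm}\label{th1}$ $
\begin{itemize}
\item[(i)] There exists $\delta_0>0$ such that problem \eqref{P} with $c=c_p$ has a bounded positive solution different from $w_0(x_N)$ whenever
\[
N\ge6\ \text{ and }\ 2<p<2+\delta_0,\qquad\text{or}\qquad N\ge7\ \text{ and }\ \tfrac95-\delta_0<p<\tfrac95 .
\]
\item[(ii)] If $N\ge2$, $p>1$ and $0<c<c_p$, then \eqref{P} has a continuum of geometrically distinct bounded positive solutions.
\end{itemize}
\end{thm}

Together with \cite[Theorem 3]{Le}, part (i) identifies the optimal dimension in the question of Fern\'andez and Weth.

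\begin{cor}\label{cor}
The function $w_0(x_N)$ is the unique bounded positive solution to \eqref{P} with $c=c_p$ for every $p>1$ if and only if $N\le5$.
\end{cor}

\begin{remark}\label{rem}$ $
\begin{itemize}
\item[(a)] A solution in dimension $N$ is also a solution in every higher dimension, constant in the new tangential variables. It is therefore enough to prove (i) for $N=6,7$, and (ii) for $N=2$.
\item[(b)] The numbers $2$ and $\frac95$ are the Sobolev exponents $\frac{N+2}{N-2}$ for $N=6$ and $N=7$. The new solutions thus occur on the supercritical side in dimension six, and on the subcritical side in dimension seven.
\item[(c)] The infinitely many solutions found in \cite{FW} for $c<c_p$ make up finitely many orbits under rigid motions. In (ii) the number of orbits is as large as it can be.
\end{itemize}
\end{remark}

We can describe the solutions in (i) precisely. Let
\[
\cU(y):=\alpha_N(1+|y|^2)^{-\frac{N-2}{2}},\qquad \alpha_N:=[N(N-2)]^{\frac{N-2}{4}},
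\]
be the standard solution of $-\Delta\cU=\cU^{\frac{N+2}{N-2}}$ in $\RN$.

\begin{thm}\label{th2}
Let $N=6$ and $2<p<2+\delta_0$, or $N=7$ and $\frac95-\delta_0<p<\frac95$. Then \eqref{P} with $c=c_p$ has a bounded positive solution $v_p$, radial in $x'$, such that
\[
|v_p(x)-w_0(x_N)|\le C(p)\,e^{-x_N}(1+|x'|)^{4-N}\qquad\text{in }\RNp.
\]
Moreover, there are $\lambda_p,d_p>0$ such that, as $p\to\frac{N+2}{N-2}$,
\[
\sup_{x\in\RNp}\Big|\lambda_p^{\frac{N-2}{2}}v_p(x)-\cU\Big(\frac{x-d_pe_N}{\lambda_p}\Big)\Big|\to0,\qquad
\frac{\lambda_p^2}{|p-\frac{N+2}{N-2}|}\to\begin{cases}4/5,&N=6,\\ 125/32,&N=7,\end{cases}
\]
and $d_p^N\lambda_p^{-(N-2)/2}$ has a positive limit. In particular, $(p-2)\max v_p\to30$ if $N=6$.
\end{thm}

The solutions constructed in \cite{Le} are small perturbations of $w_0$. In dimension six no such solutions exist, whatever the exponent.

\begin{prop}\label{prop-local}
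Let $N=6$, $p>1$ and $c=c_p$. There exists $\delta=\delta(p)>0$ such that $w_0(x_N)$ is the only bounded positive solution to \eqref{P} with $v\le(1+\delta)w_0(x_N)$.
\end{prop}

In dimension seven we compute the coefficient $\kappa(p)$, which is written out in \eqref{kappa} below.

\begin{prop}\label{prop-kappa}
Let $m=\frac2{p-1}$ and $\Psi=\Gamma'/\Gamma$. Then $\kappa(p)$ has the same sign as
\[
B(m):=\Psi\big(m+\tfrac32\big)-\Psi(m)-2+2\log2 .
\]
Consequently, there is $p_*\in(\frac95,2)$ such that $\kappa<0$ on $(1,p_*)$ and $\kappa>0$ on $(p_*,\infty)$.
\end{prop}

Numerically, $p_*\approx1.89$. Thus Le's criterion covers exactly the exponents $p>p_*$, and those given by Theorem~\ref{th2} for $N=7$ lie outside its range.

\medbreak
Let us explain the proof of Theorem~\ref{th2}. As observed in \cite{So2,Le}, the amplitude of a small perturbation of $w_0$ is governed by the equation $-\Delta b=Kb^2$ in $\R^{N-1}$. For $N=6$ this equation is subcritical and has no positive solution. We look instead for a perturbation which is very tall and narrow near one point, and small elsewhere: a bubble of width $\lambda$, centered at distance $d\gg\lambda$ from the boundary. The profile $w_0$ attracts the bubble to the boundary and the Dirichlet condition repels it, and this fixes $d$. The width is fixed by a balance between $p-\frac{N+2}{N-2}$, the linear term of \eqref{whole}, which contributes at order $\lambda^2$, and the background $w_0$, which contributes at order $\lambda^{(N-2)/2}$ with the opposite sign. The background prevails for $N=6$ and the linear term for $N=7$. Finally, the linearization at $w_0$ has no spectral gap. We invert it by means of an explicit supersolution, which absorbs the quadratic term because $N-1\ge5$.

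The reduction scheme itself is classical. It goes back to Rey \cite{Rey}, and we use it with weighted sup-norms as in del Pino, Felmer and Musso \cite{DFM}. Slightly supercritical bubbles sustained by a lower order term appear in \cite{DDM}, bubbles approaching the boundary in \cite{ACP}, and the change of behaviour between dimensions six and seven is known from the Lin--Ni--Takagi problem \cite{BCP}. A scalar analogue of our result for $N=6$ is the existence of ground states of $\Delta u+u^r+u^s=0$ with $r$ subcritical and $s$ slightly supercritical, due to Bam\'on, Flores and del Pino \cite{BFD}. The proof of Theorem~\ref{th1} (ii) adapts Dancer's bifurcation argument \cite{Da}.

\medbreak
Our results do not give the full classification of the pairs $(N,p)$ for which uniqueness holds at $c=c_p$. The number $\delta_0$ is not explicit, and we have not been able to decide the cases $N=6$, $p\notin(2,2+\delta_0)$ and $N=7$, $p\in(1,\frac95-\delta_0]\cup[\frac95,p_*]$. It is natural to ask whether, for $N=6$, uniqueness holds exactly when $p\le2$.

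\subsection*{Organization of the paper}
In Section~\ref{s2} we invert the linearization at $w_0$ and estimate an approximate solution. In Section~\ref{s3} we solve the problem up to two Lagrange multipliers, and in Section~\ref{s4} we make these vanish, which proves Theorems~\ref{th2} and~\ref{th1} (i). Theorem~\ref{th1} (ii) is proved in Section~\ref{s5}. Sections~\ref{s6} and~\ref{s7} contain the proofs of Propositions~\ref{prop-local} and~\ref{prop-kappa}.

\subsection*{Notation}
We write $x=(x',t)$, $\jy=(1+|y|^2)^{1/2}$ and $D_R=B_R(0)\cap\RNp$. We set
\[
w:=w_0(t),\qquad Z:=-w'=w\tanh\big(\tfrac{p-1}{2}t\big),\qquad V:=pw^{p-1}-1,\qquad L:=-\partial_t^2-V,\qquad \cL:=-\Delta-V,
\]
so that $LZ=0$, $Z(0)=0$ and $Z>0$ on $(0,\infty)$. We also put
\[
g(t,s):=[(w+s)^+]^p-w^p-pw^{p-1}s .
\]
A positive function $v=w+u$ solves \eqref{whole} if and only if $\cL u=g(t,u)$. The letter $C$ denotes positive constants that may change from line to line, and $f_1\asymp f_2$ means $C^{-1}f_1\le f_2\le Cf_1$.

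\section{Preliminaries}\label{s2}

\noindent In Sections~\ref{s2}--\ref{s4} we assume $N\in\{6,7\}$ and put
\[
a:=\frac{N-2}{2},\qquad q:=\frac{N+2}{N-2},\qquad \tau:=N-4,\qquad \eps:=p-q .
\]
Note that $a\ge2$, $\tau\ge2$ and $1<q\le2$. We take $|\eps|$ small, with $\eps>0$ if $N=6$ and $\eps<0$ if $N=7$. For $\sigma=(\sigma_0,\sigma_1)$ in a compact rectangle $\Sigma\subset(0,\infty)^2$, to be fixed in Section~\ref{s4}, we let
\[
\lambda:=\sigma_0|\eps|^{1/2},\qquad d:=\sigma_1\lambda^{a/N},\qquad \xi:=de_N,\qquad \ell:=|\log\lambda| .
\]
Thus $|\eps|\asymp\lambda^2$, $\lambda^a\asymp d^N$ and $\lambda/d\to0$ as $\eps\to0$. Unless stated otherwise, constants are independent of $\eps$ and $\sigma$, and all limits as $\eps\to0$ are uniform in $\sigma\in\Sigma$.

Fix a smooth radial function $0\le\eta\le1$ with $\eta=1$ in $B_1(0)$ and support in $B_2(0)$. Define
\[
\rho(x):=(\lambda^2+|x-\xi|^2)^{1/2},\qquad \varrho(x):=\min\{\rho(x),\jx\}.
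\]
Then $\varrho\asymp\rho$ and $w\asymp1$ in $D_2$, while $\varrho\asymp\jx$ outside $D_1$. Let $X$ and $Y$ be the Banach spaces of continuous functions on $\overline{\RNp}$, radial in $x'$, for which
\[
\|\psi\|_*:=\sup\frac{\varrho^{\tau}|\psi|}{w}\qquad\text{and}\qquad \|h\|_{**}:=\sup\frac{\varrho^{\tau+2}|h|}{w},
\]
respectively, are finite. For fixed $\eps$, different values of $\sigma$ give equivalent norms.

\begin{lem}\label{green}
There is a linear operator $\cG:Y\to X$, independent of $\sigma$, with $\|\cG h\|_*\le C\|h\|_{**}$, such that $\psi=\cG h$ belongs to $W^{2,s}_{loc}(\overline{\RNp})$ for all $s<\infty$ and solves $\cL\psi=h$ in $\RNp$, $\psi=0$ on $\partial\RNp$.
\end{lem}

\begin{proof}
We first construct a supersolution. Direct differentiation gives
\[
-\Delta_{x'}\jx^{-\tau}\ge\tau(N-3-\tau)\jx^{-\tau-2}=\tau\jx^{-\tau-2},\qquad -\Delta\rho^{-\tau}\ge\tau(N-2-\tau)\rho^{-\tau-2}=2\tau\rho^{-\tau-2}.
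\]
Fix a smooth compactly supported function $\theta\ge0$ on $[0,\infty)$ with $\theta(t)=t-t^2$ for $t\le\frac12$, and let
\[
\Theta_0:=KZ\jx^{-\tau}+\theta(t)\jx^{-\tau-2},\qquad K>0.
\]
Since $LZ=0$, we have $\cL\Theta_0\ge(K\tau Z-\theta''-C\theta)\jx^{-\tau-2}$. On some fixed interval $[0,t_0]$ we have $-\theta''-C\theta\ge1$, and on $[t_0,\infty)$ we have $|\theta''|+\theta\le Cw\le CZ$. Hence, for a fixed large $K$,
\[
\cL\Theta_0\ge C^{-1}w\jx^{-\tau-2},\qquad 0\le\Theta_0\le Cw\jx^{-\tau}.
\]
Next, $|V|\rho^{-\tau}\le\tau\rho^{-\tau-2}+C$ in $D_2$, so that $\cL(\eta\rho^{-\tau})\ge\tau\eta\rho^{-\tau-2}-C1_{D_2}$. A suitable positive combination $\Theta$ of $\eta\rho^{-\tau}$ and $\Theta_0$ therefore satisfies
\[
\cL\Theta\ge w\varrho^{-\tau-2},\qquad 0\le\Theta\le Cw\varrho^{-\tau}\qquad\text{in }\RNp .
\]

For $\varphi\in C_c^\infty(\RNp)$ we have $\int(|\nabla\varphi|^2-V\varphi^2)=\int Z^2|\nabla(\varphi/Z)|^2\ge0$. By strict domain monotonicity, the first Dirichlet eigenvalue of $\cL$ in each $D_R$ is positive. Thus the comparison principle holds in $D_R$, and there is a unique $\psi_R\in H^1_0(D_R)$ with $\cL\psi_R=h$. It is radial in $x'$, and $|\psi_R|\le\|h\|_{**}\Theta$. If $h\ge0$, then $\psi_R$ is nondecreasing in $R$. Splitting $h=h^+-h^-$, we see that $\cG h:=\lim_{R\to\infty}\psi_R$ exists for every $h\in Y$. The remaining assertions follow from the $W^{2,s}$ estimates up to the flat boundary.
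\end{proof}

We now introduce the bubble, its mirror image, and the approximate solution:
\[
U(x):=\lambda^{-a}\,\cU\Big(\frac{x-\xi}{\lambda}\Big)=\alpha_N\lambda^a\rho^{2-N},\qquad \hU(x',t):=U(x',-t),\qquad A:=\eta\,(U-\hU).
\]
Then $A=0$ on $\partial\RNp$ and $U^{q-1}=N(N-2)\lambda^2\rho^{-4}$. In $\RNp$ we have $\hU\le U$ and $\hU\le C\lambda^ad^{2-N}\le Cd^2$. Therefore
\begin{equation}\label{AU}
0\le A\le U\le A+Cd^2\quad\text{in }\RNp,\qquad w+A\asymp1+U\quad\text{in }D_2 .
\end{equation}
With $W:=q\eta U^{q-1}$, the equation $\cL u=g(t,u)$ for $u=A+\psi$ becomes
\begin{equation}\label{eqpsi}
(\cL-W)\psi=E+\cN(\psi),\qquad E:=g(t,A)-\cL A,\qquad \cN(\psi):=g(t,A+\psi)-g(t,A)-W\psi .
\end{equation}
We shall use repeatedly that
\begin{equation}\label{key}
|ps^{p-1}-qr^{q-1}|\le C'\ell\qquad\text{if }\ 0\le r,s\le C\lambda^{-a}\ \text{ and }\ |r-s|\le C,
\end{equation}
where $C'$ depends on $C$. Indeed, $|s^{q-1}-r^{q-1}|\le|s-r|^{q-1}$ because $q\le2$. Moreover, $|ps^{p-1}-qs^{q-1}|$ is bounded for $s\le1$, and for $1\le s\le C\lambda^{-a}$ it is $O(|\eps|\ell s^{q-1})=O(|\eps|\ell\lambda^{-2})=O(\ell)$.

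\begin{lem}\label{errors}$ $
\begin{itemize}
\item[(i)] $\|E\|_{**}\le C\ell\lambda^a$.
\item[(ii)] For every $M>0$ there is $C_M>0$ such that, if $|\eps|$ is small and $\|\psi\|_*\le M\ell\lambda^a$, then
\[
|\psi|\le\tfrac12(w+A)\qquad\text{and}\qquad |\partial_sg(t,A+\psi)-W|\le C_M\,\ell\min\{1,\lambda\varrho^{-2}\}\qquad\text{in }\RNp .
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) The function $E=g(t,A)+\Delta A+VA$ vanishes outside $D_2$, so it suffices to show that $|E|\le C\ell U$ in $D_2$. By \eqref{key}, $|\partial_sg(t,s)-qs^{q-1}|\le C\ell$ for $0\le s\le A$, whence $|g(t,A)-A^q|\le C\ell A$. In $D_1$ we have
\[
|A^q+\Delta A|=|(U-\hU)^q-U^q+\hU^q|\le CU^{q-1}\hU\le CU\hU^{q-1}\le CU,
\]
where we used $q\le2$ and $\hU\le U$. In $D_2\setminus D_1$ we have $A^q+|\Delta A|\le C\lambda^a\le CU$. This proves (i).

\smallbreak
(ii) We first work in $D_2$, where $|\psi|\le C_M\ell\rho^2U$. This is at most $C_M\ell d^2U$ if $\rho\le d$, and at most $C_M\ell\lambda^ad^{4-N}\le C_M\ell d^4$ if $\rho\ge d$. By \eqref{AU} we get $|\psi|\le\frac12(w+A)$ for small $|\eps|$. Since $(w+A)^\eps\le C$, the mean value theorem yields
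\[
|\partial_sg(t,A+\psi)-\partial_sg(t,A)|\le C(1+U)^{q-2}|\psi|\le C_M\ell\rho^2U^{q-1}\le C_M\ell\lambda^2\rho^{-2}.
\]
Distinguishing the cases $A\le1$ and $A\ge1$, we also see that $0\le\partial_sg(t,A)\le CA^{q-1}\le C\lambda^2\rho^{-4}$. Together with \eqref{AU} and \eqref{key}, this gives
\[
|\partial_sg(t,A)-W|\le C\min\{\ell,\lambda^2\rho^{-4}\}\le C\ell\min\{1,\lambda\rho^{-2}\}.
\]
The claim follows in $D_2$. Outside $D_2$ we have $A=W=0$, $\varrho\ge1$ and $|\psi|\le M\ell\lambda^aw\varrho^{-\tau}\le\frac12w$. Hence $|\partial_sg(t,\psi)|\le Cw^{p-2}|\psi|\le C_M\ell\lambda^a\varrho^{-\tau}$, which is enough because $\tau\ge2$.
\end{proof}

\section{The projected problem}\label{s3}

\noindent Let $\phi_0:=-a\,\cU-y\cdot\nabla\cU$ and $\phi_1:=\partial_{y_N}\cU$. By the nondegeneracy of the bubble \cite{Rey,BE}, the solutions $\phi\in D^{1,2}(\RN)$ of $-\Delta\phi=q\,\cU^{q-1}\phi$ are spanned by $\phi_0$ and the partial derivatives of $\cU$. Those which are radial in $y'$ are thus spanned by $\phi_0$ and $\phi_1$. We put
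\[
\Phi_k(x):=\lambda^{-a}\phi_k\Big(\frac{x-\xi}{\lambda}\Big),\quad k=0,1,\qquad\text{that is,}\qquad \Phi_0=\lambda\partial_\lambda U,\quad\Phi_1=\lambda\partial_tU,
\]
and note that
\begin{equation}\label{Phi}
|\Phi_k|+\rho|\nabla\Phi_k|\le C\lambda^{a+k}\rho^{2-N-k},\qquad \|W\Phi_k\|_{**}\le C\lambda^{a-2}.
\end{equation}

\begin{prop}\label{linear}
If $|\eps|$ is small, then for every $h\in Y$ there is a unique $(\psi,\gamma)\in X\times\R^2$ such that
\begin{equation}\label{lin}
\psi=\cG\Big(W\psi+h+\sum_{k=0}^1\gamma_kW\Phi_k\Big),\qquad \int_{\RNp}W\Phi_k\psi\,dx=0\quad(k=0,1).
\end{equation}
It satisfies $\|\psi\|_*+\lambda^{a-2}|\gamma|\le C\|h\|_{**}$. For fixed $\eps$, the linear operator $S:h\mapsto\psi$ depends continuously on $\sigma$ in the operator norm.
\end{prop}

\begin{proof}
\textbf{Step 1:} \textit{The a priori estimate.} Suppose that, along a sequence $\eps\to0$, there are solutions to \eqref{lin} with $\|\psi\|_*+\lambda^{a-2}|\gamma|=1$ and $\|h\|_{**}\to0$. Let $\widetilde\psi(y):=\lambda^\tau\psi(\xi+\lambda y)$. As long as $\xi+\lambda y\in D_2$, we have $|\widetilde\psi(y)|\le C\jy^{-\tau}$, and these sets exhaust $\RN$ because $d/\lambda\to\infty$. Since $\tau-a=a-2$, the function $\widetilde\psi$ solves
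\[
-\Delta\widetilde\psi-\lambda^2V\widetilde\psi=q\eta\,\cU^{q-1}\Big(\widetilde\psi+\sum_k\lambda^{a-2}\gamma_k\phi_k\Big)+\lambda^{\tau+2}h,
\]
with $V,\eta,h$ evaluated at $\xi+\lambda y$. The last term tends to $0$ locally uniformly. Along a subsequence, $\lambda^{a-2}\gamma_k\to\overline\gamma_k$ and $\widetilde\psi\to\phi$ in $C^1_{loc}(\RN)$, where $\phi$ is radial in $y'$, $|\phi|\le C\jy^{-\tau}$ and
\[
-\Delta\phi-q\,\cU^{q-1}\phi=\sum_k\overline\gamma_k\,q\,\cU^{q-1}\phi_k,\qquad \int_{\RN}\cU^{q-1}\phi_k\phi\,dy=0\quad(k=0,1).
\]
The orthogonality relations pass to the limit by dominated convergence.

We test this equation with $\eta(y/R)\phi_k$. The left-hand side is $O(R^{-\tau})$, and $\int\cU^{q-1}\phi_0\phi_1=0$ by parity. Letting $R\to\infty$ gives $\overline\gamma_k=0$. Hence $\phi$ is the Newtonian potential of $q\,\cU^{q-1}\phi\in L^{2N/(N+2)}(\RN)$, and so $\phi\in D^{1,2}(\RN)$. Nondegeneracy and orthogonality now force $\phi=0$. It follows that
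\[
\|W\psi\|_{**}\le C\sup_{\xi+\lambda y\in D_2}\jy^{-2}\,\jy^{\tau}|\widetilde\psi(y)|\to0 .
\]
By Lemma~\ref{green} and \eqref{Phi} we conclude that $\|\psi\|_*+\lambda^{a-2}|\gamma|\to0$, a contradiction.

\medbreak
\noindent\textbf{Step 2:} \textit{Existence.} Consider the operator
\[
Y\times\R^2\to Y\times\R^2,\qquad (f,\gamma)\mapsto\Big(f-W\cG f-\sum_k\gamma_kW\Phi_k,\ \Big(\int_{\RNp}W\Phi_k\,\cG f\,dx\Big)_{k=0,1}\Big).
\]
Since $W$ has compact support, local elliptic estimates show that it is a compact perturbation of the identity. It is injective by Step 1, and hence invertible. If $(f,\gamma)$ is the preimage of $(h,0)$, then $(\cG f,\gamma)$ solves \eqref{lin}. For fixed $\eps$ the operator depends continuously on $\sigma$, and therefore so does its inverse.
\end{proof}

\begin{prop}\label{nonlinear}
If $|\eps|$ is small, there is a continuous map $\Sigma\ni\sigma\mapsto\psi\in X$ such that $\|\psi\|_*\le C\ell\lambda^a$, $\psi=0$ on $\partial\RNp$ and, for some $\gamma\in\R^2$,
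\begin{equation}\label{proj}
(\cL-W)\psi=E+\cN(\psi)+\gamma_0W\Phi_0+\gamma_1W\Phi_1\qquad\text{in }\RNp.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{errors} (i) we can fix $M$ with $\|SE\|_*\le\frac14M\ell\lambda^a$. On the ball $\|\psi\|_*\le M\ell\lambda^a$, Lemma~\ref{errors} (ii) gives
\[
\|\cN(\psi_1)-\cN(\psi_2)\|_{**}\le C_M\ell\lambda\|\psi_1-\psi_2\|_*,
\]
and $\cN(0)=0$. For small $|\eps|$, the map $T_\sigma\psi:=S(E+\cN(\psi))$ is thus a contraction of this ball with constant $\frac12$. Its fixed point $\psi_\sigma$ solves \eqref{proj} and has norm at most $\frac12M\ell\lambda^a$. If $\sigma'$ is close to $\sigma$, then $\psi_\sigma$ lies in the ball corresponding to $\sigma'$, and so $\|\psi_{\sigma'}-\psi_\sigma\|_*\le2\|T_{\sigma'}\psi_\sigma-T_\sigma\psi_\sigma\|_*$ in the norm for $\sigma'$. The right-hand side tends to $0$ as $\sigma'\to\sigma$, because $S$ is continuous in $\sigma$, and $A$, $E$, $W$ are supported in $\overline{D_2}$ and depend continuously on $\sigma$ in the sup-norm.
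\end{proof}

\section{The existence result}\label{s4}

\noindent Let $\psi$ be given by Proposition~\ref{nonlinear}. We set $\chi(x):=\eta(4(x-\xi)/d)$, which is supported in $\Omega:=B_{d/2}(\xi)\subset D_1$. The function $\chi\Phi_0$ is even in $t-d$, and $\chi\Phi_1$ is odd. Testing \eqref{proj} with $\chi\Phi_k$, we therefore obtain
\begin{equation}\label{Fk}
-\gamma_k\int_\Omega\chi W\Phi_k^2\,dx=F_k(\sigma):=\int_\Omega E\chi\Phi_k\,dx+\int_\Omega\big[\cN(\psi)\chi\Phi_k-\psi\,(\cL-W)(\chi\Phi_k)\big]dx .
\end{equation}
The functions $F_k$ are continuous on $\Sigma$, and we look for a common zero. Let $I_s:=\int_{\RN}\cU^s\,dy$ and
\[
\beta_6:=2I_2,\qquad \beta_7:=-I_2,\qquad \mu_q:=c_q^q-c_q>0 .
\]

\begin{prop}\label{reduced}
As $\eps\to0$, we have
\begin{align}
F_0&=\beta_N\lambda^2-\frac{aI_{q+1}}{q+1}\,\eps+o(\lambda^2),\label{F0}\\
F_1&=\lambda^{a+1}d\,I_q\big[\mu_q-(N-2)2^{1-N}\alpha_N\sigma_1^{-N}+o(1)\big].\label{F1}
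\end{align}
\end{prop}

\begin{proof}
\textbf{Step 1:} \textit{The terms containing $\psi$ are negligible.} In $\Omega$ we have $(-\Delta-W)\Phi_k=0$ and $|\psi|\le C\ell\lambda^a\rho^{4-N}$, and Lemma~\ref{errors} (ii) gives $|\cN(\psi)|\le C\ell|\psi|$. The derivatives of $\chi$ are supported where $\rho\asymp d$. By \eqref{Phi}, the last integral in \eqref{Fk} is thus bounded by
\[
C\ell^2\lambda^{2a+k}\int_\Omega\rho^{6-2N-k}dx+C\ell\lambda^{2a+k}d^{4-N-k}\le C\ell^3\lambda^4+C\ell\lambda^{a+k}d^{4-k}.
\]
For $k=0$ this is $o(\lambda^2)$. For $k=1$ it is $o(\lambda^{a+1}d)$, since $a+1+\frac aN\in\{\frac{10}3,\frac{27}7\}$ is smaller than $4$.

\medbreak
It remains to expand $\int E\chi\Phi_k$. In $\Omega$ we have $\eta=1$, and hence
\begin{equation}\label{E}
E=(U+H)^p-U^q-U+J,\qquad H:=w-\hU,\qquad J:=\hU+\hU^q-w^p .
\end{equation}
There, $|D^j\hU|\le C\lambda^ad^{2-N-j}\le Cd^{2-j}$ for $j=0,1,2$, and $w'(0)=0$. Consequently,
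\begin{equation}\label{H}
H=c_p+O(d^2),\qquad |\nabla H|+|\nabla J|\le Cd,\qquad |D^2H|+|J|\le C\qquad\text{in }\Omega .
\end{equation}

\medbreak
\noindent\textbf{Step 2:} \textit{Proof of \eqref{F0}.} By \eqref{key}, \eqref{E} and \eqref{H},
\[
E=(U^p-U^q)+\big(c_p+O(d^2)\big)qU^{q-1}-U+O(\ell)\qquad\text{in }\Omega .
\]
The last term contributes $O(\ell\lambda^ad^2)=o(\lambda^2)$. For $s$ equal to $1$, $p$ or $q$, scaling gives
\begin{equation}\label{scal}
\int_{\RN}U^s\Phi_0\,dx=\frac{1}{s+1}\lambda\partial_\lambda\int_{\RN}U^{s+1}dx=\frac{a(q-s)}{s+1}\lambda^{a(q-s)}I_{s+1}.
\end{equation}
Where $\chi\ne1$ we have $U\le1$. Inserting $\chi$ into \eqref{scal} therefore changes the integral by at most
\[
C\int_{|x-\xi|\ge d/4}U^2dx\le C\lambda^{2a}d^{4-N}\le C\lambda^ad^4=o(\lambda^2).
\]
As $\lambda^{-a\eps}\to1$ and $a(q-1)=2$, we find
\[
\int_\Omega(U^p-U^q)\chi\Phi_0\,dx=-\frac{aI_{q+1}}{q+1}\eps+o(\lambda^2),\qquad \int_\Omega U\chi\Phi_0\,dx=I_2\lambda^2+o(\lambda^2).
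\]
Likewise, $\int_{\RN}U^q=\lambda^aI_q$ and dominated convergence give
\[
\int_\Omega\big(c_p+O(d^2)\big)qU^{q-1}\chi\Phi_0\,dx=\lambda^a\big(ac_qI_q+o(1)\big).
\]
If $N=7$, this is $o(\lambda^2)$. If $N=6$, then $a=q=2$ and $c_q=\frac32$, so it equals $3I_2\lambda^2+o(\lambda^2)$. Adding up, we get \eqref{F0}.

\medbreak
\noindent\textbf{Step 3:} \textit{Proof of \eqref{F1}.} Functions which are radial about $\xi$ integrate to zero against $\chi\Phi_1$. By \eqref{E}, we may thus replace $E$ by
\[
\widetilde E:=(U+H)^p-(U+H(\xi))^p+J-J(\xi).
\]
Using \eqref{key}, \eqref{H} and $\nabla_{x'}H(\xi)=0$, we obtain
\[
\widetilde E=qU^{q-1}\big(H-H(\xi)\big)+O(\ell d\rho)=\partial_tH(\xi)\,qU^{q-1}(t-d)+O(\lambda^2\rho^{-2}+\ell d\rho).
\]
By \eqref{Phi}, the error term contributes $O(\lambda^{a+2}+\ell\lambda^{a+1}d^3)=o(\lambda^{a+1}d)$. Moreover,
\[
\int_\Omega qU^{q-1}(t-d)\chi\Phi_1\,dx=\lambda^{a+1}\Big(\int_{\RN}y_N\partial_{y_N}(\cU^q)\,dy+o(1)\Big)=-\lambda^{a+1}\big(I_q+o(1)\big).
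\]
Finally, since $-w''(0)=c_p^p-c_p\to\mu_q$ and $\lambda^a=\sigma_1^{-N}d^N$,
\[
\partial_tH(\xi)=w'(d)+\frac{(N-2)\alpha_N\lambda^a\,2d}{(\lambda^2+4d^2)^{N/2}}=d\big[-\mu_q+(N-2)2^{1-N}\alpha_N\sigma_1^{-N}+o(1)\big].
\]
This proves \eqref{F1}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{th2} and~\ref{th1} (i)}]
Define $\sigma_0^*,\sigma_1^*>0$ by
\[
|\beta_N|(\sigma_0^*)^2=\frac{aI_{q+1}}{q+1},\qquad \mu_q(\sigma_1^*)^N=(N-2)2^{1-N}\alpha_N,
\]
and let $\Sigma:=[\frac12\sigma_0^*,2\sigma_0^*]\times[\frac12\sigma_1^*,2\sigma_1^*]$. The numbers $\eps$ and $\beta_N$ have the same sign. Hence Proposition~\ref{reduced} shows that, uniformly on $\Sigma$,
\[
\Big(\frac{F_0}{\eps},\ \frac{F_1}{\lambda^{a+1}d}\Big)\to\Big(|\beta_N|\big(\sigma_0^2-(\sigma_0^*)^2\big),\ \mu_qI_q\big(1-(\sigma_1^*/\sigma_1)^N\big)\Big).
\]
Each component of the limit has opposite signs on the corresponding pair of opposite sides of $\Sigma$. By the Poincar\'e--Miranda theorem, for every small $|\eps|$ there is $\sigma\in\Sigma$ with $F_0=F_1=0$. These points tend to $(\sigma_0^*,\sigma_1^*)$ as $\eps\to0$.

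For this $\sigma$ we have $\gamma=0$ by \eqref{Fk}, so $\psi$ solves \eqref{eqpsi}. Let $v_p:=w+A+\psi$. By Lemma~\ref{errors} (ii), $v_p\ge\frac12(w+A)>0$. Thus $v_p$ solves \eqref{whole}, it is of class $C^2$ by elliptic regularity, and $v_p=c_p$ on $\partial\RNp$. Since $A$ has compact support and $\psi\in X$, the decay estimate in Theorem~\ref{th2} holds. In particular, $v_p$ is a bounded positive solution to \eqref{P}. By \eqref{AU},
\[
|v_p-U|\le C+C\ell\lambda^{a-\tau}=C+C\ell\lambda^{2-a}=o(\lambda^{-a})\qquad\text{in }\RNp .
\]
This is the asserted convergence, with $\lambda_p=\lambda$ and $d_p=d$, and it shows that $v_p\ne w$.

The formula $\int_{\RN}\jy^{-2s}dy=\pi^{N/2}\Gamma(s-\frac N2)/\Gamma(s)$ gives $I_{q+1}/I_2=\frac{N(N-2)(N-4)}{4(N-1)}$. Hence $(\sigma_0^*)^2=\frac45$ for $N=6$ and $(\sigma_0^*)^2=\frac{125}{32}$ for $N=7$. As $\alpha_6=24$, we also get $(p-2)\max v_p\to30$ for $N=6$. This proves Theorem~\ref{th2}, and Theorem~\ref{th1} (i) follows by Remark~\ref{rem} (a).
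\end{proof}

\section{The multiplicity result}\label{s5}

\begin{proof}[\textbf{Proof of Theorem~\ref{th1} (ii)}]
Let $N=2$, $p>1$ and $0<c<c_p$. Choose $t_c>0$ with $w_0(t_c)=c$, and put $\widetilde w(t):=w_0(t-t_c)$. The operator $L_c:=-\partial_t^2+1-p\widetilde w^{p-1}$ on $(0,\infty)$, with the Dirichlet condition, has essential spectrum $[1,\infty)$. The decaying solutions of $L_c\varphi=0$ are the multiples of $\widetilde w'$, which does not vanish at $0$ and has exactly one zero in $(0,\infty)$. By Sturm's theory, $0$ is not in the spectrum of $L_c$, and there is exactly one negative eigenvalue $-\omega_0$. It is simple, with an eigenfunction $\varphi_0>0$.

On the half-cylinder $Q:=(\R/2\pi\mathbb Z)\times(0,\infty)$, with variables $(y,t)$, let $\mathcal X\subset H^2(Q)\cap H^1_0(Q)$ and $\mathcal Y\subset L^2(Q)$ be the subspaces of functions even in $y$. Define
\[
\mathcal F:(0,\infty)\times\mathcal X\to\mathcal Y,\qquad \mathcal F(\omega,u):=-\omega u_{yy}-u_{tt}+u-[(\widetilde w+u)^+]^p+\widetilde w^p .
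\]
The space $\mathcal X$ embeds into the bounded continuous functions which vanish uniformly as $t\to\infty$. Hence $\mathcal F$ is of class $C^1$, and $\mathcal F_{\omega u}=-\partial_y^2$ is continuous. Also, $\mathcal F(\omega,0)=0$. Expanding in a cosine series, we see that $0$ is a simple isolated eigenvalue of the self-adjoint operator $\mathcal F_u(\omega_0,0)=-\omega_0\partial_y^2+L_c$, with eigenfunction $e:=\varphi_0(t)\cos y$. Its range is therefore $e^\perp$, which does not contain $\mathcal F_{\omega u}e=e$. By the Crandall--Rabinowitz theorem \cite[Theorem 1.7]{CR}, there is a continuous curve of zeros $(\omega_s,u_s)$ of $\mathcal F$ through $(\omega_0,0)$, with $u_s=se+o(s)$ in $\mathcal X$ as $s\to0$.

The function $v_s(x):=\widetilde w(x_2)+u_s(\sqrt{\omega_s}\,x_1,x_2)$ is a bounded classical solution of $-\Delta v+v=(v^+)^p$. It is periodic in $x_1$, equals $c$ on the boundary, and tends to $0$ uniformly as $x_2\to\infty$. It cannot have a negative minimum, so it is positive by the strong maximum principle. Finally, $\max v_s$ is continuous in $s$ and equals $c_p$ for $s=0$, while
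\[
\max v_s\ge v_s(0,t_c)=c_p+s\varphi_0(t_c)+o(s)>c_p\qquad\text{for small }s>0 .
\]
Thus $\max v_s$ takes all values in an interval. Solutions with different maxima are geometrically distinct, and they remain so when extended to higher dimensions.
\end{proof}

\section{The local uniqueness result}\label{s6}

\noindent In the last two sections $p>1$ is fixed, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(0,\infty)$. Zero is the lowest Dirichlet eigenvalue of $L$, and it is simple and isolated. So there is $\Lambda>0$ with $L\ge\Lambda$ on $Z^\perp$. We set $f(s):=s^p-s$ and
\[
\nu:=\|Z\|^2,\qquad K_p:=\frac1{2\nu}\int_0^\infty f''(w)Z^3\,dt>0 .
\]
The next proof combines the projection of \cite{So2} with a rescaling.

\begin{proof}[\textbf{Proof of Proposition~\ref{prop-local}}]
Every bounded positive solution with $c=c_p$ satisfies $v\ge w$, see \cite{So1} or \cite[Lemma 7]{Le}. Suppose that $u:=v-w\not\equiv0$ and $0\le u\le\delta w$, with $\delta$ small. By elliptic estimates, $u$ and its first and second derivatives are $O(e^{-t})$. Taylor's formula gives $g(t,u)=\frac12f''(w)u^2(1+O(\delta))$, and in particular $|g(t,u)|\le C\delta u$. Write
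\[
u=b(x')Z+u^\perp,\qquad \langle u^\perp(x',\cdot),Z\rangle=0,\qquad \alpha:=\sup_{x'}\|u(x',\cdot)\|\in(0,\infty),
\]
and note that $b\ge0$. The bounded function $n(x'):=\|u^\perp(x',\cdot)\|^2$ satisfies
\[
\tfrac12\Delta n\ge\langle\Delta_{x'}u^\perp,u^\perp\rangle=\langle Lu^\perp-g(t,u),u^\perp\rangle\ge\tfrac12\Lambda n-C\delta^2\alpha^2\qquad\text{in }\R^5 .
\]
By the maximum principle, $n\le C\delta^2\alpha^2$, and so $\sup b\asymp\alpha$. Since $f''(w)Z$ is bounded, projecting the equation onto $Z$ yields
\[
-\Delta b=\nu^{-1}\langle g(t,u),Z\rangle=K_pb^2+O(\delta\alpha^2).
\]
Assume that such solutions exist along a sequence $\delta\to0$, and choose $x_0'$ with $b(x_0')\ge\frac12\sup b$. A subsequence of $\alpha^{-1}b(x_0'+\alpha^{-1/2}\,\cdot)$ then converges in $C^1_{loc}$ to a bounded, nonnegative and nontrivial solution of $-\Delta b=K_pb^2$ in $\R^5$. The exponent $2$ is smaller than the Sobolev exponent $\frac73$, so this contradicts the Liouville theorem of Gidas and Spruck \cite{GS}.
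\end{proof}

\section{The sign of the cubic coefficient}\label{s7}

\noindent The reduced nonlinearity $\mathcal R(s)=K_ps^2+\kappa(p)s^3+\dots$ of \cite{Le} arises from the one-dimensional problem $Lu=g(t,u)-\mathcal R(s)Z$, with $u(0)=0$ and $u-sZ\perp Z$. Inserting $u=sZ+s^2h+\dots$ and comparing powers of $s$ leads to the following description of $\kappa$, which we take as its definition:
\begin{equation}\label{kappa}
\kappa(p)=\frac1\nu\int_0^\infty\Big(f''(w)Z^2h+\frac16f'''(w)Z^4\Big)dt,\qquad Lh=\tfrac12f''(w)Z^2-K_pZ,
\end{equation}
where $h\in H^2\cap H^1_0(0,\infty)$ and $h\perp Z$. We shall prove that
\begin{equation}\label{formula}
\kappa(p)=\frac{K_p^2}{p-1}\,B\Big(\frac2{p-1}\Big).
\end{equation}
For $p=2$ one has $K_2=\frac{15}{32}$ and $B(2)=\frac1{15}$, and we recover the value $\kappa(2)=\frac{15}{1024}$ obtained in \cite{Le}.

\begin{proof}[\textbf{Proof of Proposition~\ref{prop-kappa}}]
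\textbf{Step 1:} \textit{Reduction to a boundary derivative.} Let $\mu:=-w''(0)=Z'(0)$. Differentiating $-w''=f(w)$, we get
\[
Lw''=f''(w)Z^2,\qquad Lw'''=-3f''(w)Zw''-f'''(w)Z^3 .
\]
We test both identities with $Z$ and use $Z(0)=w'''(0)=0$. This gives
\begin{equation}\label{two}
2\nu K_p=\mu^2,\qquad \int_0^\infty\big(3f''(w)Z^2w''+f'''(w)Z^4\big)dt=0 .
\end{equation}
Since $w''\perp Z$, the function $\zeta:=(2h-w'')/\mu$ satisfies $\zeta(0)=1$, $\zeta\perp Z$ and $L\zeta=-\frac\mu\nu Z$. By \eqref{kappa}, \eqref{two} and an integration by parts,
\begin{equation}\label{kz}
\kappa(p)=\frac{\mu}{2\nu}\int_0^\infty\zeta\,Lw''\,dt=\frac{\mu^2}{2\nu}\zeta'(0)=K_p\,\zeta'(0).
\end{equation}

\medbreak
\noindent\textbf{Step 2:} \textit{Computation of $\zeta'(0)$.} For $z>0$, let $\zeta_z$ be the decaying solution of $(L+z)\zeta_z=0$ with $\zeta_z(0)=1$. The difference $\zeta_z-\frac{\mu}{\nu z}Z-\zeta$ vanishes at $0$ and is mapped by $L+z$ to $-z\zeta\in Z^\perp$. It is therefore $O(z)$ in $H^2$, and
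\begin{equation}\label{weyl}
z\,\zeta_z'(0)=2K_p+z\,\zeta'(0)+O(z^2)\qquad\text{as }z\to0^+ .
\end{equation}
On the other hand, with $m=\frac2{p-1}$ and $s=t/m$, we have
\[
m^2(L+z)=-\partial_s^2+(m+2r)^2-(m+1)(m+2)\cosh^{-2}s,\qquad\text{where }r>0,\quad m^2z=4r(m+r).
\]
Hence $\zeta_z$ is a multiple of the Ferrers function $\mathsf P_{m+1}^{-(m+2r)}(\tanh s)$. The values of this function and of its derivative at the origin \cite[(14.5.1), (14.5.2)]{NIST} give
\[
m\,\zeta_z'(0)=-2\,\frac{\Gamma(m+\frac32+r)\,\Gamma(r)}{\Gamma(m+1+r)\,\Gamma(r-\frac12)},\qquad\text{so that}\qquad
z\,\zeta_z'(0)=-\frac8{m^3}\,\frac{\Gamma(m+\frac32+r)\,\Gamma(1+r)}{\Gamma(m+r)\,\Gamma(r-\frac12)} .
\]
Since $\Psi(1)-\Psi(-\frac12)=2\log2-2$, the logarithmic derivative of the last expression at $r=0$ is $B(m)$. As $dz/dr=4/m$ there, comparison with \eqref{weyl} yields $\zeta'(0)=\frac m2K_pB(m)$. By \eqref{kz}, this proves \eqref{formula}.

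\medbreak
\noindent\textbf{Step 3:} \textit{Conclusion.} The function $\Psi'$ is strictly decreasing on $(0,\infty)$, and hence so is $B$. Moreover, $B(2)=\frac1{15}>0$ and $B(\frac52)=4\log2-\frac{17}6<0$. The values $m=2$ and $m=\frac52$ correspond to $p=2$ and $p=\frac95$, and the proposition follows.
\end{proof}

\end{document}
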